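# Path confinement in the parabolic Anderson model: the shape of the annealed range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a shape theorem for the range of the random walk in the Feynman–Kac formula for the expected total mass of the parabolic Anderson model on $\mathbb Z^d$. It covers the bounded, the almost bounded and the double-exponential universality class of i.i.d. potentials. The shape was previously known for Bernoulli and Poisson obstacles, where it is a ball. We show that it is a Euclidean ball throughout the bounded class. In the other two classes the range is much larger than the intermittent island and is asymptotic to an explicit convex body. Inside the almost bounded class this body changes from a Euclidean ball to an $\ell^1$-ball, through a one-parameter family of shapes at triple-exponential tails. For almost bounded potentials we also prove convergence of the walk to an Ornstein–Uhlenbeck process, and we find exact asymptotic relations between the moments.

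## 1. Introduction and results

### 1.1 The parabolic Anderson model

Let $d\ge1$, and let $\xi=(\xi(x))_{x\in\mathbb Z^d}$ be i.i.d. with values in $[-\infty,\infty)$, not almost surely $-\infty$. The parabolic Anderson model is the equation
$$\partial_t v=\Delta v+\xi v,\qquad v(0,\cdot)=\mathbf 1_0,$$
where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. We write $U(t)=\sum_x v(t,x)$ for the total mass and $\langle\cdot\rangle$ for expectation over $\xi$. We assume that $H(s)=\log\langle e^{s\xi(0)}\rangle$ is finite for $s>0$, and we put $H(0)=0$.

Let $X$ be the walk with generator $\Delta$, with local times $\ell_t$ and range $\mathcal R_t=\{X(s):s\le t\}$. By the Feynman–Kac formula,
$$d\mathbb Q_t=\frac1{\langle U(t)\rangle}\exp\Big\{\sum_x H(\ell_t(x))\Big\}\,d\mathbb P_0$$
is a probability measure, the *annealed path measure*.

The moments of $U(t)$ are produced by a small region of high potential, the intermittent island. Grüninger and König [GK09] determined the shape of the potential on this island for almost bounded potentials. They also drew attention to the dual problem of describing the paths that produce the moments, which had been solved for obstacles. This dual problem is our subject.

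### 1.2 The potentials and their scales

We work under one of the following two assumptions.

**Assumption (A).** *There is a continuous function $\kappa>0$ such that, for all $y>0$,*
$$\lim_{s\to\infty}\frac{H(ys)-yH(s)}{\kappa(s)}=y\log y .$$

**Assumption (B).** *We have $\operatorname{ess\,sup}\xi(0)=0$, and $-H$ is positive and regularly varying at infinity with index $\gamma\in[0,1)$.*

In the classification of [HKM06], (B) is the *bounded* class of [BK01]. It contains Bernoulli obstacles and the uniform distribution on $[-1,0]$. Assumption (A) gives the *almost bounded* class if $\kappa(s)/s\to0$; this is Assumption (HK) of [GK09], with $\rho$ absorbed into $\kappa$. It gives the *double-exponential* class of [GM98] if $\kappa(s)/s$ has a positive finite limit.

Put
$$h=H',\qquad a(s)=h(s)-H(s)/s .$$
Limits of convex functions may be differentiated. Under (A) this shows that $a(s)\sim\kappa(s)/s$ and that
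$$\frac{h(ys)-h(s)}{a(s)}\to\log y\qquad\text{locally uniformly in }y>0. \tag{1.1}$$
In particular, $a$ is slowly varying. Under (B) it shows that $sh(s)/|H(s)|\to-\gamma$, so $a(s)\sim(1-\gamma)|H(s)|/s$.

Define $\tau=\tau_t$ and $\alpha=\alpha_t$ by
$$\tau\alpha^d=t,\qquad \alpha^{-2}=\min\{1,a(\tau)\}. \tag{1.2}$$
Solutions exist for large $t$ and are unique up to asymptotic equivalence. The island has diameter of order $\alpha$, and the local times on it are of order $\tau$.

### 1.3 Heuristic explanation

If the walk spends a long time $s$ at a site, the potential there is tilted to a value near $h(s)$. Conversely, the local times are close to $\psi^2$, where $\psi$ is the principal eigenfunction of $\Delta+\xi$, normalised by $\sum\psi^2=t$. Under (A) we therefore expect
$$\Delta\psi\approx\big(h(\tau)-h(\psi^2)\big)\psi$$
outside the island. The plane wave $e^{-q\cdot x}$ solves $\Delta f=Ef$ if $\Lambda(q)=E$, where
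$$\Lambda(q)=2\sum_{i=1}^d(\cosh q_i-1).$$
So when $\log\psi$ is lowered by one unit, the level set of $\psi$ should grow by the convex body
$$K(E)=\{x\in\mathbb R^d:\ q\cdot x\le1\text{ whenever }\Lambda(q)\le E\},$$
taken at the current value of $E=h(\tau)-h(\psi^2)$. Adding up these increments leads to
$$\mathcal K_t^\theta=\frac12\int_{t^\theta}^{\tau/2}K\big(h(\tau)-h(s)\big)\,\frac{ds}s,\qquad 0\le\theta<1. \tag{1.3}$$
This is a Minkowski integral: the support functions are integrated. The body $K(E)$ is nearly a Euclidean ball for small $E$ and nearly an $\ell^1$-ball for large $E$.

### 1.4 Our results: path confinement

**Theorem 1.1 (Shape of the range).** *Assume (A). Let $\theta\in[0,1)$ and $\varepsilon>0$. With $\mathbb Q_t$-probability tending to one,*
$$(1-\varepsilon)\mathcal K_t^\theta\cap\mathbb Z^d\ \subset\ \{x:\ell_t(x)\ge t^\theta\}\ \subset\ (1+\varepsilon)\mathcal K_t^\theta .$$
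*For $\theta=0$, the same inclusions hold for the range $\mathcal R_t$.*

**Corollary 1.2 (From the ball to the $\ell^1$-ball).** *Assume (A) with $a(s)\sim c_0(\log s)^{-\beta}$. In Theorem 1.1, the body $\mathcal K_t^0$ may be replaced by*

1. *the Euclidean ball of radius $\frac12\sqrt{(\beta-1)/c_0}\,(\log t)^{(1+\beta)/2}\int_0^1(u^{1-\beta}-1)^{-1/2}du$, if $\beta>1$;*
2. *$(\log t)\,W_{c_0}$ with $W_{c_0}=\frac12\int_0^1K(c_0\log\frac1u)\,du$, if $\beta=1$;*
3. *the $\ell^1$-ball of radius $\dfrac{\log t}{2(1-\beta)\log\log t}$, if $\beta<1$.*

*For $d\ge2$, the body $W_{c_0}$ is neither a Euclidean ball nor an $\ell^1$-ball.*

For examples, let $\operatorname{Prob}(\xi(0)>r)=\exp\{-e^{f(r)}\}$ near the top of the support, with $f$ as below. Laplace's method gives $H(s)=\sup_r(sr-e^{f(r)})+O(\log s)$. Hence (A) holds with $a(s)\sim1/f'(f^{-1}(\log s))$.

- $f(r)=|r|^{-b}$ for $r<0$ gives $\beta=1+1/b$.
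- $f(r)=e^{r/c_0}$, the triple-exponential tail, gives $\beta=1$.
- $f(r)=r^b$ gives $\beta=1-1/b$. The double-exponential law is the case $b=1$.

Every $\beta>0$ belongs to the almost bounded class, so all three regimes occur within one universality class.

Under (B) the relevant variational problem is to minimise
$$J(g)=\|\nabla g\|_2^2+\frac1{1-\gamma}\int_{\{g>0\}}g^{2\gamma}$$
over continuous, compactly supported $g\ge0$ in $H^1(\mathbb R^d)$ with $\|g\|_2=1$. For a ball $D$, let $D^{\pm\varepsilon}$ be the concentric ball whose radius is changed by $\pm\varepsilon$.

**Theorem 1.3 (Bounded potentials).** *Assume (B). Minimisers of $J$ exist, and their supports are Euclidean balls. For every $\varepsilon>0$, with $\mathbb Q_t$-probability tending to one, there is a minimiser whose support $D$ satisfies*
$$\alpha D^{-\varepsilon}\cap\mathbb Z^d\subset\mathcal R_t\subset\alpha D^{+\varepsilon}.$$

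For $\gamma=0$, the radius of $D$ is $(2\mu_d/d\omega_d)^{1/(d+2)}$. Here $\omega_d$ is the volume of the unit ball and $\mu_d$ its principal Dirichlet eigenvalue.

Our last result describes the walk on the scale of the island.

**Theorem 1.4 (Almost bounded potentials).** *Assume (A) with $a(s)\to0$. Let $Y_0,Y'$ be standard normal vectors and $W$ a standard Brownian motion, all independent, and let $dY_s=-2Y_s\,ds+\sqrt2\,dW_s$. Under $\mathbb Q_t$,*
$$\Big(\big(\alpha^{-1}X(\alpha^2s)\big)_{s\ge0},\ \alpha^{-1}X(t)\Big)\ \Longrightarrow\ \big((Y_s-Y_0)_{s\ge0},\ Y'-Y_0\big).$$
*Moreover, for every real $p>0$,*
$$\langle U(t)^p\rangle\sim\Big(\frac{2^{p-1}}p\Big)^{d/2}\langle U(pt)\rangle,\qquad \langle U(t)\rangle\sim(4\pi)^{d/2}\alpha^d\,\langle v(t,0)\rangle .$$

### 1.5 Comments on the proof

Large-deviation estimates on the scale $t/\alpha^2$ do not see the range, because a vanishing fraction of the time suffices to change it. We work instead with the principal eigenfunction, under the law of $\xi$ tilted by the principal eigenvalue. Resampling the potential at one site makes the equation of Section 1.3 precise at all levels down to $t^\varepsilon$. The van den Berg–Kesten inequality, applied to the nodal domains of the second eigenfunction, gives a spectral gap. The gap shows that there is one island, and it reduces statements about the path to statements about the eigenfunction.

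Under (A), we then follow the level sets of the eigenfunction outwards. Under (B), we resample boxes and obtain the continuity and non-degeneracy estimates of a free boundary problem.

### 1.6 Remarks on the literature

For Bernoulli or Poisson obstacles, confinement is due to Schmock [Sc90] in $d=1$, to Bolthausen [B94] and Sznitman [S91] in $d=2$, and to Povel [P99] in $d\ge3$. That the range fills the ball in $d\ge3$ was proved by Berestycki and Cerf [BC21] and by Ding, Fukushima, Sun and Xu [DFSX20]. For hard Bernoulli obstacles these papers give more than Theorem 1.3, since they include error bounds. We know of no earlier shape theorem for the rest of class (B), or under (A).

The closest precursor of Theorem 1.4 is Fukushima's Ornstein–Uhlenbeck limit for heavy-tailed Poisson potentials [F13]. Gärtner and den Hollander [GH99] described the correlations and the optimal profile in the double-exponential class. The quenched path measure, studied for instance in [BKS18, DX20], is a different object.

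Several ideas are borrowed. Changing the environment locally in order to raise an eigenvalue appears in [DFSX21]. Section 5 is a random version of arguments of Alt and Caffarelli [AC81]. The use of nodal domains goes back to the Krahn–Szegő inequality, and the exponential barriers of Section 4 are of Agmon type.

We do not treat heavier tails such as the Weibull ones, and we give no rates of convergence. We do not address uniqueness of the minimiser of $J$ for $\gamma\in(0,1)$.

## 2. Proof of the theorems

Throughout, $t$ is large, and $a$ without an argument means $a(\tau)$. We write $Q_r(x)=x+[-r,r]^d$ and $Q_r=Q_r(0)$. The constants $c,C>0$ may change from line to line.

We use standard consequences of regular variation [BGT87]. Under (A), $\tau_{\eta t}\sim\eta\tau_t$, both $a$ and $\alpha$ are $t^{o(1)}$, and $|h(t)|\le t^{o(1)}$. Also, for every $\eta>0$ and large $s,s'$,
$$|h(s')-h(s)|\le C_\eta\,a(s)\max\{s'/s,\,s/s'\}^\eta. \tag{2.1}$$
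Under (B), $\alpha$ is regularly varying with index in $(0,\frac13]$, and we have $\tau a\ge c$ and $|h(\tau)|\le Ca$. In both cases $ta\ge t^{1/4}$.

Put $k(E)=\operatorname{arcosh}(1+E/2)\le\sqrt E$, and let $B_1$ be the unit $\ell^1$-ball. The set $\{\Lambda\le E\}$ lies in $Q_{k(E)}$ and contains the points $\pm k(E)e_i$. Hence
$$B_1\subset k(E)K(E)\subset Q_1. \tag{2.2}$$
The body $k(E)K(E)$ is continuous in $E$. It tends to the Euclidean unit ball as $E\to0$ and to $B_1$ as $E\to\infty$.

All energies in (1.3) lie between $ca$ and $t^{o(1)}$. Thus $c/\alpha\le k=o(\log t)$ there, and the inradius of $\mathcal K_t^\theta$ diverges. For each fixed large $N$, the interval $s\in[\tau e^{-N},\tau/2]$ contributes at least $c\sqrt{N/a}$ to this inradius. So, for every $R$ and large $t$,
$$Q_{R\alpha}\subset\mathcal K_t^\theta\subset Q_{C\alpha\log t}. \tag{2.3}$$

### 2.1 Reduction to a large torus

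Let $\mathbb T$ be a discrete torus of side length $L\asymp t^2$. The constants implicit in $L\asymp t^2$ will only affect how large $t$ has to be.

**Lemma 2.1.** *If $\mathbb Z^d$ is replaced by $\mathbb T$, then $\langle U(t)^p\rangle$, $p>0$, and $\langle v(t,0)\rangle$ change by a factor $1+o(1)$, and $\mathbb Q_t$ changes by $o(1)$ in total variation.*

**Proof.** The contribution $U'$ of the paths that stay in $Q_{L/3}$ has the same law in both models. The walk leaves this box with probability at most $e^{-t^2}$. In both models Jensen's inequality gives $\langle(U-U')^q\rangle\le e^{H(qt)-t^2}$ for $q\ge1$. Hence $\langle(U-U')^p\rangle\le e^{-ct^2}$ for all $p>0$. On the other hand, the constant path alone contributes $e^{H(pt)-2dpt}\ge e^{-Ct}$ to the $p$-th moment. ∎

### 2.2 The principal eigenfunction

Let $\mathcal L=\Delta+\xi$ on $\mathbb T$, with zero boundary condition where $\xi=-\infty$. Let $\lambda\ge\lambda'$ be its two largest eigenvalues, and let $\phi\ge0$ be an $\ell^2$-normalised principal eigenfunction. Put $\psi=\sqrt t\,\phi$ and $\mathcal E(f)=(f,-\Delta f)$. We centre the coordinates at a maximum point of $\phi$ and set
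$$g_t(x)=\tau^{-1/2}\psi(\lfloor\alpha x\rfloor)=\alpha^{d/2}\phi(\lfloor\alpha x\rfloor).$$

Let $P_t$ be the law of $\xi$ with density $e^{t\lambda}/Z_t$, where $Z_t=\langle e^{t\lambda}\rangle$. A statement holds *typically* if it fails with $P_t$-probability $O(t^{-n})$ for every $n$.

**Proposition 2.2.** *Let $\varepsilon>0$ and $n\in\mathbb N$. The following statements hold typically.*

*(i) Under (A) or (B), we have $\lambda-\lambda'\ge ca$ and $\psi(x)\le C\sqrt\tau\,e^{-c|x|/\alpha}+t^{-n}$ for all $x$.*

*(ii) Under (A), for $\theta\in[0,1)$ and some $\eta=\eta(\theta,\varepsilon)>0$, we have $\psi^2\ge t^{\theta+\eta}$ on $(1-\varepsilon)\mathcal K_t^\theta$ and $\psi^2\le t^{\theta-\eta}$ outside $(1+\varepsilon)\mathcal K_t^\theta$.*

*(iii) Under (A) with $a\to0$, put $\hat g(x)=\pi^{-d/4}e^{-|x|^2/2}$. Then $\|g_t-\hat g\|_\infty\le\varepsilon$, and*
$$\big|\alpha^2\big(\xi(\lfloor\alpha x\rfloor)-\lambda\big)-(d-|x|^2)\big|\le\varepsilon\qquad\text{for }|x|\le1/\varepsilon.$$

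*(iv) Under (B), there is a minimiser of $J$, supported on a ball $D$ taken from a finite deterministic list, such that $\psi^2\ge c_\varepsilon\tau$ on $\alpha D^{-\varepsilon}$ and $\psi\le t^{-n}$ outside $\alpha D^{+\varepsilon}$.*

The proposition is proved in Sections 3–5. The statements on minimisers in Theorem 1.3 are proved in Section 5.3. We first deduce the other results.

### 2.3 From the eigenfunction to the path

Let $\mathbb Q^\xi$ be the probability measure proportional to $\sum_{x\in\mathbb T}\exp\{\int_0^t\xi(X(s))\,ds\}\,d\mathbb P_x$. Its normalising constant satisfies
$$e^{t\lambda}\le e^{t\lambda}\|\phi\|_1^2\le(1,e^{t\mathcal L}1)\le|\mathbb T|\,e^{t\lambda}. \tag{2.4}$$
Draw $\xi$ with density proportional to $(1,e^{t\mathcal L}1)$, and then draw $X$ from $\mathbb Q^\xi$. By translation invariance, $X-X(0)$ has the annealed law on $\mathbb T$. The law of $\xi$ is at most $|\mathbb T|\,P_t$. It therefore suffices to argue under $\mathbb Q^\xi$, uniformly in the potentials that satisfy Proposition 2.2.

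By (i), in operator norm,
$$\|e^{u(\mathcal L-\lambda)}-\phi\otimes\phi\|\le e^{-cta},\qquad u\ge t/2. \tag{2.5}$$
So $X(0)$ and $X(t)$ have law $\phi/\|\phi\|_1$, up to a negligible error. Note that $\|\phi\|_1\ge1/\|\phi\|_\infty\ge c\alpha^{d/2}$. By (i), $X(0)/\alpha$ is therefore tight, and the event
$$G_\delta=\{\phi(X(0))\wedge\phi(X(t))\ge\delta\alpha^{-d/2}\}$$
has probability close to one for small $\delta$.

Let $\mathbb P^\phi$ be the stationary chain with jump rates $\phi(y)/\phi(x)$ and reversible law $\phi^2$. Its Dirichlet form is $\mathcal E^\phi(f)=\sum\phi(x)\phi(y)(f(x)-f(y))^2$, the sum running over edges, and
$$\mathcal E^\phi(f)\ge(\lambda-\lambda')\operatorname{Var}_{\phi^2}(f). \tag{2.6}$$
On $G_\delta$,
$$\frac{d\mathbb Q^\xi}{d\mathbb P^\phi}=\frac{e^{t\lambda}}{(1,e^{t\mathcal L}1)\,\phi(X(0))\,\phi(X(t))}\le C\delta^{-2}.$$
Hence an event whose $\mathbb P^\phi$-probability vanishes also has vanishing $\mathbb Q^\xi$-probability.

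Under $\mathbb P^\phi$, the local time $\ell_t(x)$ has mean $\psi(x)^2$ and variance at most $C\psi(x)^2/a$. The expected number of jumps from $x$ to a neighbour $y$ is $\psi(x)\psi(y)$. Consequently, for any set $S$,
$$\mathbb P^\phi\big(X\text{ visits a site at distance more than }1\text{ from }S^{\rm c}\big)\le C\sum_{x\in S}\psi(x)^2. \tag{2.7}$$

**Proof of Theorem 1.1.** Let $x\in(1-\varepsilon)\mathcal K_t^\theta$. Chebyshev's inequality and (ii) give $\mathbb P^\phi(\ell_t(x)<t^\theta)\le t^{-\eta+o(1)}$. By (2.3) there are only $t^{o(1)}$ such sites, so the first inclusion follows.

Let $S$ be the complement of $(1+\varepsilon)\mathcal K_t^\theta$. Using (ii) inside $Q_{\alpha\log^2t}$ and (i) outside, we get $\sum_S\psi^2\le t^{\theta-\eta+o(1)}$. Markov's inequality gives the second inclusion, and (2.7) gives it for the range. By (2.3), the shift by $X(0)$ can be absorbed into $\varepsilon$. ∎

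**Proof of Theorem 1.3.** The outer inclusion follows from (iv) and (2.7).

For the inner one, let $\varepsilon$ be small, put $D'=\alpha D^{-\varepsilon}\cap\mathbb Z^d$, and fix $x\in D'$. The probability under $\mathbb P^\phi$ of not visiting $x$ is at most $e^{-t\mu}$, where $\mu$ is the minimum of $\mathcal E^\phi(f)$ over all $f$ with $f(x)=0$ and $\sum f^2\phi^2=1$.

Suppose that $\mathcal E^\phi(f)\le c'a$ with $c'$ small. The set $D'$ has $\phi^2$-measure at least $c$, so (2.6) yields a site $y\in D'$ with $|f(y)|\ge\frac12$. Join $x$ to $y$ within $D'$ by a path of length at most $C\alpha$. Since $\phi^2\ge c\alpha^{-d}$ along this path, $\mathcal E^\phi(f)\ge c\alpha^{-d-1}$. Thus $\mu\ge c\alpha^{-d-1}$ in any case, and $t\mu\ge c\tau/\alpha\ge c\alpha$. A union bound over $D'$ completes the proof. ∎

**Proof of Theorem 1.4.** Fix $S>0$. By (2.5), up to a negligible error, $X(t)$ has law $\phi/\|\phi\|_1$ and is independent of $(X(s))_{s\le S\alpha^2}$. The latter has the law
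$$\frac1{\|\phi\|_1}\sum_x\exp\Big\{\int_0^{S\alpha^2}(\xi-\lambda)(X(s))\,ds\Big\}\,\phi(X(S\alpha^2))\,d\mathbb P_x .$$
Let $\mathbb W_x$ be the law of Brownian motion $B$ with generator $\Delta$. By (i), (iii) and Donsker's theorem, the rescaled law converges, on bounded sets of paths, to
$$\frac1{\|\hat g\|_1}\int dx\,\exp\Big\{\int_0^S(d-|B_s|^2)\,ds\Big\}\,\hat g(B_S)\,d\mathbb W_x .$$
Since $\Delta\hat g+(d-|x|^2)\hat g=0$, this is a probability measure, and so the convergence is weak. The limit is the diffusion with generator $\Delta-2x\cdot\nabla$ and standard normal initial density $\hat g/\|\hat g\|_1$. This proves the first claim.

By Lemma 2.1 and translation invariance, $\langle U(t)^p\rangle$ is asymptotic to $Z_{pt}/|\mathbb T|$ times the $P_{pt}$-expectation of $\sum_x(e^{t(\mathcal L-\lambda)}1)(x)^p$. This sum is bounded by a power of $t$. By (2.5), (i) and (iii), it is typically asymptotic to $\|\phi\|_1^p\|\phi\|_p^p\sim\alpha^d\|\hat g\|_1^p\|\hat g\|_p^p$. Evaluating the Gaussian integrals, we obtain
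$$\langle U(t)^p\rangle\sim\Big(\frac{2^{p+1}\pi}p\Big)^{d/2}\alpha^d\,\frac{Z_{pt}}{|\mathbb T|}.$$
In the same way, $\langle v(t,0)\rangle\sim\langle\operatorname{Tr}e^{t\mathcal L}\rangle/|\mathbb T|\sim Z_t/|\mathbb T|$. Both relations follow on using the same torus at the times $t$ and $pt$. ∎

**Proof of Corollary 1.2.** Substitute $s=\tau^u$ in (1.3). By (1.1), the energy is asymptotic to $c_0(\log t)^{1-\beta}\int_u^1w^{-\beta}dw$, uniformly for $\delta\le u\le1-\log2/\log\tau$. The part $u<\delta$ is a fraction $O(\delta)$ of the integral, by monotonicity of $K$.

For $\beta\ge1$, the part $u>1-\delta$ is a fraction $O(\sqrt\delta)$, because $1/k(E)\le C(1+E^{-1/2})$. For $\beta<1$, it is a fraction $O(\delta)$, because $\int_0^AdE/k(E)\sim A/\log A$. On $[\delta,1-\delta]$ we use the limits stated after (2.2), and the three formulas follow.

Finally, the support function of $K(E)$ equals $1/k(E)$ along an axis and $1/(\sqrt d\,k(E/d))$ along a diagonal. For $d\ge2$, the ratio of the second value to the first lies strictly between $1/\sqrt d$ and $1$. The same then holds for $W_{c_0}$. ∎

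## 3. The intermittent island

### 3.1 Resampling the potential

Fix $S\subset\mathbb T$, and let $\xi'$ arise from $\xi$ by resampling the values on $S$. Under $P_t$, given the values outside $S$, the density of $\xi|_S$ with respect to its original law is
$$1\Big/\big\langle e^{t(\lambda(\xi')-\lambda(\xi))}\big\rangle', \tag{3.1}$$
where $\langle\cdot\rangle'$ averages over the new values. We bound (3.1) from above by inserting a test function, which may depend on $\xi$, into the Rayleigh–Ritz formula for $\lambda(\xi')$.

**Lemma 3.1 (The nonlinear equation).** *Assume (A), and let $\varepsilon,\delta\in(0,1)$. Typically, for all $x$:*

*(a) $\xi(x)\le h\big((1+\delta)(\psi(x)^2\vee t^\varepsilon)\big)$;*

*(b) $\xi(x)\ge h\big((1-\delta)\psi(x)^2\big)$ if $\psi(x)^2\ge t^\varepsilon$;*

*(c) $\Delta\psi(x)\le t^{2\varepsilon}$ if $\psi(x)^2<t^\varepsilon$.*

**Proof.** Take $S=\{x\}$ and put $s=\psi(x)^2$. The test function $\phi$ bounds (3.1) by $e^{s\xi(x)-H(s)}$.

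Let $\sigma_j=t^\varepsilon\varrho^j$ with $\varrho>1$ close to one. On the event $\{s\le\sigma_j,\ \xi(x)>h(\sigma_{j+2})\}$, this bound is at most $e^{\sigma_j\xi(x)-H(\sigma_j)}$. By the exponential Chebyshev inequality, the event has probability at most
$$\exp\big\{H(\sigma_{j+1})-H(\sigma_j)-(\sigma_{j+1}-\sigma_j)h(\sigma_{j+2})\big\}\le\exp\big\{-(\sigma_{j+1}-\sigma_j)\big(h(\sigma_{j+2})-h(\sigma_{j+1})\big)\big\}.$$
By (1.1), this is at most $e^{-c\sigma_ja(\sigma_j)}\le e^{-t^{\varepsilon/2}}$. The event $\{s\ge\sigma_j,\ \xi(x)<h(\sigma_{j-2})\}$ is treated in the same way, with $\sigma_{j-1}$ in place of $\sigma_{j+1}$. A union bound over $x$ and $j\ge0$ proves (a) and (b).

By (a), typically $\lambda\le h(2t)\le t^{o(1)}$. Suppose that this holds, that $\psi(x)^2<t^\varepsilon$, and that $\Sigma=\sum_{y\sim x}\psi(y)\ge t^{2\varepsilon}$. Let $f$ agree with $\psi$ except that $f(x)=t^{-\varepsilon}\Sigma$. Then $\|f\|_2^2\le2t$. With probability at least $c$, the new value satisfies $2d+\lambda-\xi'(x)\le t^\varepsilon$. In that case the eigenvalue equation at $x$ gives
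$$(f,(\Delta+\xi'-\lambda)f)\ge-\psi(x)\Sigma+2f(x)\Sigma-t^\varepsilon f(x)^2\ge\tfrac12t^{-\varepsilon}\Sigma^2 .$$
So (3.1) is at most $Ce^{-t^{3\varepsilon}/4}$. Since $\Delta\psi(x)\le\Sigma$, this proves (c). ∎

### 3.2 The spectral gap

**Lemma 3.2.** *Assume (A) or (B).*

*(a) Typically $h(\tau)-Ca\le\lambda\le\max\xi\le h(\tau)+Ca$ and $\psi^2\le C\tau$.*

*(b) For every $\Gamma>0$ there is $c_\Gamma>0$ such that $\operatorname{Prob}(\lambda\ge h(\tau)-\Gamma a)\le e^{-c_\Gamma ta}$ for large $t$.*

*(c) Typically $\lambda-\lambda'\ge ca$.*

*(d) Typically $\psi(0)^2\ge c\tau$ and $\psi(x)\le C\sqrt\tau/(1+|x|/\alpha)$ for all $x$.*

**Proof.** (a) For every normalised $f$, the Rayleigh–Ritz formula gives
$$Z_t\ge\exp\Big\{\sum_xH(tf(x)^2)-t\mathcal E(f)\Big\}. \tag{3.2}$$
Let $f$ be the principal Dirichlet eigenfunction of $\Delta$ in $Q_\alpha$. Convexity gives $H(s)\ge sh(\tau)-\tau a$ for $s>0$, and so $Z_t\ge e^{t(h(\tau)-Ca)}$. Since $P_t(\lambda\le b)\le e^{tb}/Z_t$, the lower bound on $\lambda$ follows.

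Let $p_u$ be the heat kernel. If $m\ge\max\xi-\lambda$ and $m\ge0$, then
$$\phi\le e^{mu}\,p_u*\phi,\qquad\|p_u\|_2^2\le Cu^{-d/2}\quad(0<u\le L^2). \tag{3.3}$$
Under (B) we have $\xi\le0$, and the choice $m=Ca$, $u=\alpha^2$ finishes the proof.

Under (A), put $s_*=\tau\vee\max\psi^2$. By Lemma 3.1 and (2.1), we may take $m=Ca(s_*/\tau)^{1/d}$. If $a\le1$, the choice $u=1/m$ gives $s_*\le C\tau(s_*/\tau)^{1/2}$, so $s_*\le C\tau$. If $a>1$, then $s_*\le t=\tau$. In both cases Lemma 3.1 gives $\max\xi\le h(\tau)+Ca$.

(b) We use $\operatorname{Prob}(\lambda\ge b)\le e^{-\eta tb}Z_{\eta t}$ with small fixed $\eta$.

Under (A), part (a) implies $Z_t\le2e^{t(h(\tau)+Ca)}$. Moreover, $h(\tau_{\eta t})=h(\tau)-(\log\frac1\eta+o(1))a$. For small $\eta$ this proves the claim.

Under (B), Biskup and König [BK01, Theorem 1.2] showed that $\frac1{ta}\log\langle U(t)\rangle$ has a finite negative limit. By Lemma 2.1 and (2.4), $Z_t\le e^{-cta}$. The claim follows, because $|h(\tau)|\le Ca$ and $a(\tau_{\eta t})/a$ tends to a negative power of $\eta$.

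(c) There are two disjoint sets whose principal Dirichlet eigenvalues are both at least $\lambda'$. If the second eigenfunction changes sign, take the sets where it is positive and where it is negative. Otherwise take its support and that of $\phi$, which are disjoint by orthogonality.

Thus $\{\lambda'\ge b\}$ implies that the increasing event $\{\lambda\ge b\}$ occurs twice disjointly. The van den Berg–Kesten inequality, which holds on arbitrary finite product spaces [BK85, AGH18], gives
$$\operatorname{Prob}(\lambda'\ge b)\le\operatorname{Prob}(\lambda\ge b)^2 .$$
Let $b\ge h(\tau)-Ca$, $\Gamma=C+1$ and $c=\min\{1,c_\Gamma/4\}$. We estimate one factor by Markov's inequality and the other by (b):
$$P_t\big(b\le\lambda\le b+ca,\ \lambda'\ge b-ca\big)\le\frac{e^{t(b+ca)}}{Z_t}\cdot Z_te^{-t(b-ca)}\cdot e^{-c_\Gamma ta}\le e^{-c_\Gamma ta/2}.$$
By (a), boundedly many values of $b$ suffice.

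(d) We have $\mathcal E^\phi(f)\le d$ for every $1$-Lipschitz $f$. Apply (2.6) to the functions $\frac L{2\pi}\cos(2\pi x_i/L)$ and $\frac L{2\pi}\sin(2\pi x_i/L)$. This produces a site $z$ with $\sum|x-z|^2\phi(x)^2\le C\alpha^2$. In particular, $\max\psi^2\ge c\tau$. We claim that
$$\phi(x)\le C\alpha^{-d/2}\,\alpha/|x-z| .$$
This is immediate if $\alpha=1$. Otherwise use (3.3) with $u=\alpha^2$, and split the convolution at $|y-x|=|x-z|/2$. The Cauchy–Schwarz inequality bounds the near part. Chebyshev's inequality for $p_u$, together with $\phi\le C\alpha^{-d/2}$, bounds the far part. The claim implies $|z|\le C\alpha$, and (d) follows. ∎

## 4. The eigenfunction under Assumption (A)

In this section we fix a potential that satisfies Lemmas 3.1 and 3.2. We regard $\psi$ as a periodic function on $\mathbb Z^d$.

### 4.1 Upper and lower barriers

Let $T_S$ be the hitting time of $S$. If $\Delta\psi\ge E\psi$ outside $S$, then
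$$\psi(x)\le\mathbb E_x\big[e^{-ET_S}\psi(X(T_S))\big]. \tag{4.1}$$
The martingale $e^{q\cdot X(s)-\Lambda(q)s}$ shows that, for $\Lambda(q)\le E$,
$$\mathbb E_xe^{-ET_S}\le\exp\Big\{\sup_{y\in S}q\cdot(y-x)\Big\},\qquad\mathbb E_xe^{-ET_S}\le2d\,e^{-k(E)\operatorname{dist}_\infty(x,S)}. \tag{4.2}$$
By Lemmas 3.1 and 3.2, we have $\xi\le\lambda-a$ on $\mathbb T\setminus Q_{C\alpha}$. Hence (4.1) and (4.2) give $\psi(x)\le C\sqrt\tau\,e^{-c|x|/\alpha}$ on $\mathbb T$. This proves Proposition 2.2(i) under (A).

If $a\le1$, then Lemma 3.1 and (2.1) also give $|\Delta\psi|\le Ca\sqrt\tau$. Use the identity $\psi=p_u*\psi-\int_0^up_s*\Delta\psi\,ds$ with $u=\alpha^2$, and the bound $\|\nabla p_s\|_1\le Cs^{-1/2}$. We obtain
$$|\psi(x)-\psi(y)|\le C\sqrt\tau\,|x-y|/\alpha. \tag{4.3}$$

Write $|\cdot|_E$ for the norm with unit ball $K(E)$. The next lemma is the lower counterpart of (4.2).

**Lemma 4.1.** *Let $f\ge0$ be bounded, with $\Delta f\le Ef$ on $\mathbb Z^d$. Then, with $c$ depending only on $d$,*
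$$f(x)\ge c\,(1+|x-y|_E)^{-d/2}\,e^{-|x-y|_E}\min_{Q_{1/k(E)}(y)}f\qquad\text{for all }x,y\in\mathbb Z^d.$$

**Proof.** Let $w=y-x\ne0$, $k=k(E)$ and $Q=Q_{1/k}(y)$. Choose $q$ to maximise $q\cdot w$ over $\{\Lambda\le E\}$. Then $q\cdot w=|w|_E$ and $\Lambda(q)=E$, and $w=u\nabla\Lambda(q)$ for some $u>0$. Let $\mathbb P^q_x$ be the law of the walk tilted by $e^{q\cdot X(u)}$. Since $|q_i|\le k$,
$$f(x)\ge e^{-Eu}\,\mathbb P_x(X(u)\in Q)\min_Qf\ \ge\ e^{-|w|_E-d}\,\mathbb P_x^q(X(u)\in Q)\min_Qf .$$
Under $\mathbb P_x^q$, the coordinates of $X(u)-x$ are independent. The $i$-th one is a difference of two independent Poisson variables, with integer mean $w_i$ and variance $\sigma^2\le u(2+E)$. From $q\cdot\nabla\Lambda(q)\ge2E$ we get $u\le|w|_E/2E$, so $\sigma\le C|w|_E^{1/2}(1+1/k)$.

Such a variable lies within $r$ of its mean with probability at least $c\min\{1,(1+r)/(1+\sigma)\}$. For large $\sigma$ this follows from the local limit theorem. For bounded $\sigma$ it holds because the mean itself has probability at least $e^{-\sigma^2}$. Take $r=1/k$. ∎

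### 4.2 The level sets: proof of Proposition 2.2(ii)

We choose small $\delta,\eta>0$, then a large $M$, and then a large $N$. We use Lemma 3.1 with the parameters $\eta/3$ and $\frac12$.

**Step 1: The levels.** Put $b_*=\frac12\log\tau$ and $E(b)=h(\tau)-h(e^{2b})$. Then $\mathcal K:=\mathcal K_t^\theta$ is the integral of $K(E(b))\,db$ from $\frac\theta2\log t$ to $b_*-\frac12\log2$.

For $\frac\eta6\log t\le b'\le b\le b_*-N$, relation (1.1) gives $E(b)\ge N\max\{a,a(e^{2b})\}$ and $E(b-1)-E(b)\le3a(e^{2b})$. Hence
$$E(b)\le E(b')\le E(b)\,e^{3(b-b'+1)/N}. \tag{4.4}$$
Together with Lemmas 3.1 and 3.2(a), the same bounds show that, for $b$ in this range,
$$\Delta\psi\ge(1-\tfrac CN)E(b)\,\psi\ \text{ on }\{\psi\le e^b\},\qquad\Delta\psi\le(1+\tfrac CN)E(b)\,\psi\ \text{ on }\{\psi\ge e^b\}. \tag{4.5}$$
If in addition $b\ge\eta\log t$, then everywhere
$$\Delta\psi\le(1+\tfrac CN)E(b)\,(\psi+e^b). \tag{4.6}$$
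Indeed, at a site where $\psi=e^{b'}$ with $\frac\eta6\log t\le b'<b$, we apply (4.5) at level $b'$ and then (4.4). At sites where $\psi$ is smaller still, we apply Lemma 3.1(c).

Define recursively
$$b_1=b_*-N,\qquad k_j=k(E(b_j)),\qquad K_j=K(E(b_j)),\qquad m_j=M(1+k_j),\qquad b_{j+1}=b_j-m_j .$$
Note that $m_j=o(\log t)$. Let $l$ be the last index with $b_l\ge(\frac\theta2+\eta)\log t$.

We have $d\log k/d\log E\le C/(1+k)$. So, by (4.4), $\log k(E')$ varies by at most $CM/N$ over the interval
$$(1-\tfrac CN)E(b_j)\le E'\le(1+\tfrac CN)E(b_{j+1}).$$
By the remarks after (2.2), $k(E)K(E)$ is uniformly continuous as a function of $\log k(E)$. For large $N$, all bodies $K(E')$ with $E'$ in this interval therefore agree with $K_j$ up to a factor $1+\delta$.

The levels above $b_1$ contribute to $\mathcal K$ a body of radius $O(\alpha)$, which is negligible by (2.3). The levels below $b_l$ contribute at most $2\eta\log t\,K_l$. By monotonicity of $K$,
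$$\log t\cdot K_l\subset C\mathcal K, \tag{4.7}$$
where $C$ depends on $\theta$. Comparing Riemann sums with the integral, we conclude that
$$(1-C\eta-o(1))\,\mathcal K\ \subset\ \sum_{j<l}m_jK_j\ \subset\ (1+\delta)\,\mathcal K. \tag{4.8}$$

**Step 2: The outer bound.** Let $A(b)$ be the convex hull of $\{x\in\mathbb T:\psi(x)>e^b\}$. For $b\ge-\log t$, it lies in $Q_{C\alpha\log t}$. We claim that, for $j\le l$ and $m_j\le m\le\log t$,
$$A(b_j-m)\subset A(b_j)+(1+3\delta)\,mK_j. \tag{4.9}$$

Let $S$ consist of the sites of $\mathbb T$ where $\psi>e^{b_j}$, together with their neighbours. Let $x\notin S$ satisfy $\psi(x)>e^{b_j-m}$, and put $E^-=(1-\frac CN)E(b_j)$. We apply (4.1) to the periodic extension of $S$, which is allowed by (4.5). The walk enters this set at a site where $\psi\le e^{b_j}$. By (4.2), the other copies of $S$ contribute at most $e^{-t}$. Therefore
$$e^{-m}\le\exp\Big\{\sup_{y\in S}q\cdot(y-x)\Big\}+e^{-t}\qquad\text{whenever }\Lambda(q)=E^- .$$
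The support function of $K(E^-)$ equals one at these $q$. So $x\in\operatorname{conv}S+(m+1)K(E^-)$. By (2.2), $S\subset A(b_j)+k_jK_j$. This gives (4.9), provided that $M\ge1/\delta$.

By Lemma 3.2(d), $A(b_1)$ has radius $O(\alpha)$. Apply (4.9) with $m=m_j$ for $j<l$, and with $m=3\eta\log t$ for $j=l$. With (4.7) and (4.8), this shows that $\psi\le t^{\theta/2-\eta}$ outside $(1+C\delta+C\eta)\mathcal K$.

**Step 3: The inner bound.** Put $\mathcal C_j=(1-3\delta)\sum_{i<j}m_iK_i$, so that $\mathcal C_1=\{0\}$. We show by induction on $j\le l$ that
$$\psi\ge e^{b_j}\quad\text{on }Q_{1/k_j}(y),\quad\text{for every }y\in\mathcal C_j\cap\mathbb Z^d. \tag{4.10}$$

Let $j=1$. If $k_1>1$, the box is a single site, and Lemma 3.2(d) suffices for large $N$. Otherwise $Na\le E(b_1)\le2$, so $a\le1$ and $1/k_1\le C\alpha/\sqrt N$. Then (4.3) gives the claim.

For the induction step, put $E^+=(1+\frac CN)E(b_{j+1})$ and $f=\psi+e^{b_{j+1}}$. By (4.6), $\Delta f\le E^+f$. Let $x$ lie in one of the boxes belonging to $j+1$.

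The body $\mathcal C_j$ is convex and symmetric in each coordinate, so rounding coordinates towards zero does not leave it. Hence there is a lattice point $y\in\mathcal C_j$ with $x-y\in(1-3\delta)m_jK_j+Q_{1+1/k_j}$. By (2.2), $Q_{1+1/k_j}\subset(d/M)\,m_jK_j$. For $M\ge d/\delta$ it follows that $|x-y|_{E^+}\le(1-\delta)m_j$. Lemma 4.1 and the induction hypothesis yield, for large $M$,
$$f(x)\ge c\,(1+m_j)^{-d/2}e^{\delta m_j}\,e^{b_{j+1}}\ge2e^{b_{j+1}} .$$
This proves (4.10). Taking $j=l$ and using (4.8), we find that $\psi\ge t^{\theta/2+\eta}$ on $(1-C\delta-C\eta)\mathcal K$. Together with Step 2, this proves (ii). ∎

### 4.3 The Gaussian core: proof of Proposition 2.2(iii)

Here $a=\alpha^{-2}\to0$. We use the logarithmic Sobolev inequality in the following form. For $g\ge0$ in $H^1(\mathbb R^d)$ with $\|g\|_2=1$,
$$\|\nabla g\|_2^2-\int g^2\log g^2\ge\chi:=d\big(1+\tfrac12\log\pi\big), \tag{4.11}$$
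and equality holds only for the translates of $\hat g$ [C91].

We first show that, for every $\delta>0$, typically
$$\lambda\ge h(\tau)-(\chi+7\delta)a. \tag{4.12}$$
By (A) and convexity, $H(\tau y)=\tau y\,(h(\tau)-a)+\tau a\,(y\log y+o(1))$, uniformly for bounded $y$. Inserting a smooth compactly supported approximation of $\hat g$ into (3.2), we get
$$Z_t\ge\exp\{t(h(\tau)-(1+\chi+\delta)a)\}.$$

Let $I(r)=\sup_{s\ge0}(sr-H(s))$, with $I(-\infty)=0$. This function is non-decreasing, and $I(h(s))=sa(s)$ for large $s$. Chernoff's bound gives $\operatorname{Prob}(I(\xi(0))>u)\le e^{-u}$, so $\langle e^{(1-\delta)I(\xi(0))}\rangle\le1/\delta$.

For small $\delta'$, the sites with $\psi^2\ge\delta'\tau$ carry a fraction $1-\delta$ of $\sum\psi^2$, and they lie in a box $Q_{R\alpha}$. By Lemma 3.1(b), typically $\sum_{Q_{R\alpha}}I(\xi(x))\ge(1-3\delta)ta$. Under the original law, some box of this size has this property with probability at most
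$$|\mathbb T|\,\delta^{-C(R\alpha)^d}e^{-(1-4\delta)ta}\le e^{-(1-5\delta)ta}.$$
Hence the $P_t$-probability that such a box exists while (4.12) fails is at most $e^{-\delta ta}$. This proves (4.12).

It remains to consider a sequence of potentials, with $t\to\infty$, that satisfy Lemma 3.2, as well as Lemma 3.1 and (4.12) with $\delta\to0$. By (4.3) and the exponential decay, along a subsequence $g_t\to g$ uniformly and in $L^2$, where $\|g\|_2=1$ and $g$ is maximal at $0$. We have
$$\frac{\lambda-h(\tau)}a=\sum_x\phi(x)^2\,\frac{\xi(x)-h(\tau)}a-\alpha^2\mathcal E(\phi).$$
The left side has lower limit at least $-\chi$. By Lemma 3.1(a), (1.1) and lower semicontinuity of the energy, the right side has upper limit at most $\int g^2\log g^2-\|\nabla g\|_2^2$. By (4.11), $g=\hat g$ and $(\lambda-h(\tau))/a\to-\chi$.

Finally, Lemma 3.1(a) and (b) show that $(\xi(\lfloor\alpha x\rfloor)-\lambda)/a$ converges locally uniformly to $\log\hat g(x)^2+\chi=d-|x|^2$. ∎

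## 5. The eigenfunction under Assumption (B)

In this section $\xi\le0$ and $a=\alpha^{-2}$. We work on the typical event of Lemma 3.2, on which $|\lambda|\le Ca$ and $\psi^2\le C\tau$. Fix $\vartheta>0$ with $t^{2\vartheta}\le\alpha$.

### 5.1 Non-degeneracy

For large $r$, let $s(r)$ solve $a(s(r))=r^{-2}$. This function is regularly varying with positive index, and it satisfies $s(\alpha)\sim\tau$ and $s(r)\ge cr^2$.

**Lemma 5.1.** *There is $\delta_0>0$ such that, for all $\varepsilon\in(0,1]$ and $n\in\mathbb N$, the following holds typically. If $\psi^2\le\delta_0s(\varepsilon\alpha)$ on $Q_{7\varepsilon\alpha}(x)$, then $\psi(x)\le t^{-n}$.*

**Proof.** Let $r=2^{-i}\varepsilon\alpha\ge t^\vartheta$ with $i\ge0$. Let $S=Q_r(y)$, and let $\lambda_S$ be the principal Dirichlet eigenvalue of $\mathcal L$ in $S$. Lemma 3.2(b), applied at time $s(r)r^d$, gives
$$\operatorname{Prob}(\lambda_S\ge-\Gamma r^{-2})\le\exp\{-c_\Gamma s(r)r^{d-2}\}.$$

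Suppose that $\psi^2\le\delta_0s(r)$ on $Q_{3r}(y)$. Let $\zeta$ be a $(1/r)$-Lipschitz cutoff function that vanishes on $S$ and equals one outside $Q_{2r}(y)$. Then $\|\zeta\psi\|_2^2\ge t/2$ for small $\delta_0$, and
$$(\zeta\psi,(\lambda-\mathcal L)\zeta\psi)=t\,\mathcal E^\phi(\zeta)\le C\delta_0s(r)r^{d-2}.$$
This quantity is not affected by resampling on $S$. So (3.1) is at most $\exp\{C\delta_0s(r)r^{d-2}\}$. Choose $\delta_0$ small in terms of $\Gamma$, and note that $s(r)r^{d-2}\ge ct^\vartheta$. Then typically, for all $y$ and $r$, the supposition implies $\lambda_S\le-\Gamma r^{-2}$.

In that case, apply the Feynman–Kac formula up to the minimum of $u=r^2/\sqrt\Gamma$ and the exit time from $S$. For large $\Gamma$ we have $|\lambda|u\le1$, and hence
$$\psi(y)\le e\,\mathbb P_y(\text{exit by time }u)\max_{Q_{3r}(y)}\psi+e\,\|p_{u/2}\|_2\,e^{u\lambda_S/2}\,\|\psi\mathbf 1_S\|_2\le\eta\max_{Q_{3r}(y)}\psi ,$$
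where $\eta=C(\Gamma^{-1/2}+\Gamma^{d/8}e^{-\sqrt\Gamma/2})$. Fix $\Gamma$ so large that $\eta\le\frac12$ and $\eta^2s(r)\le s(r/2)$ for all large $r$.

Thus the bound $\psi^2\le\delta_0s(r)$ on a box implies the bound $\psi^2\le\delta_0s(r/2)$ on the concentric box whose radius is smaller by $3r$. Iterate this from $r=\varepsilon\alpha$ until $r\le2t^\vartheta$, which reduces the radius by at most $6\varepsilon\alpha$. Then keep $r$ fixed for another $Cn\log t$ steps. Each of them halves the bound on $\psi$, and together they reduce the radius by $o(\alpha)$. ∎

Lemma 5.1 and Lemma 3.2(d) give $\psi\le t^{-n}$ outside $Q_{C\alpha}$. This proves Proposition 2.2(i) under (B).

### 5.2 Continuity

**Lemma 5.2.** *Typically $|\psi(x)-\psi(y)|\le C\sqrt\tau\,(|x-y|/\alpha)^{1/2}$ for all $x,y$.*

**Proof.** Let $S=Q_r(x)$ with $1\le r\le c\alpha$. Let $\bar\psi$ be harmonic in $S$ and equal to $\psi$ elsewhere. Put $\mathcal D=\mathcal E(\psi-\bar\psi)=\mathcal E(\psi)-\mathcal E(\bar\psi)$. We have $\bar\psi^2\le C\tau$ and, for small $c$, $t/2\le\|\bar\psi\|_2^2\le2t$. After resampling on $S$,
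$$(\bar\psi,(\Delta+\xi'-\lambda)\bar\psi)\ge\mathcal D+C\tau\sum_S\xi'-C\tau a|S| .$$
Since $|H(C\tau)|\le C'\tau a$, the density (3.1) is at most $\exp\{-\mathcal D/2+C\tau a|S|\}$. So typically, for all such boxes,
$$\mathcal D\le C\tau ar^d+t^\vartheta\le C\tau a\alpha r^{d-1}.$$

Let $\Phi(r)$ be the Dirichlet energy of $\psi$ in $Q_r(x)$. The gradient of $\bar\psi$ is harmonic, so the mean value inequality gives
$$\Phi(\varrho r)\le C\varrho^d\,\Phi(r)+C\tau a\alpha r^{d-1}\qquad(1/r\le\varrho<1).$$
Also, $\Phi(c\alpha)\le\mathcal E(\psi)\le t|\lambda|\le C\tau a\alpha^d$. Fix $\varrho$ with $C\varrho\le\frac12$ and iterate. This gives $\Phi(r)\le C\tau\alpha^{-1}r^{d-1}$ for all $x$ and $1\le r\le c\alpha$.

By the Poincaré inequality, the averages of $\psi$ over $Q_r(x)$ and $Q_{2r}(x)$ differ by at most $C\sqrt{\tau r/\alpha}$. Summing over dyadic radii, as in Morrey's lemma, proves the claim. ∎

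### 5.3 The limit profile: proof of Proposition 2.2(iv)

By Lemmas 5.1 and 5.2, $g_t$ is typically within uniform distance $o(1)$ of a fixed compact set $\mathcal G$. This set consists of $L^2$-normalised, non-negative Hölder functions supported in $Q_C$.

Let $\chi=\inf J$. Under (B), $H(\tau y)/(\tau a)\to-y^\gamma/(1-\gamma)$, locally uniformly in $y>0$. Apply (3.2) to a mollification of $(g-\delta)_+$, where $g$ is a near-minimiser. This gives $Z_t\ge e^{-(\chi+o(1))ta}$.

Now let $g\in\mathcal G$ satisfy $J(g)>\chi$, where $J(g)=\infty$ if $g\notin H^1$. Let $A<\|\nabla g\|_2^2$. For small $\delta$, the bound $\|g_t-g\|_\infty\le\delta$ implies $\mathcal E(\psi)\ge Ata$, by lower semicontinuity. Since $\xi\le0$, it also implies
$$t\lambda=\sum_x\xi(x)\psi(x)^2-\mathcal E(\psi)\le\sum_x\xi(x)\,\tau\big(g(x/\alpha)-\delta\big)_+^2-Ata .$$
Take exponential moments, and sum over the $|\mathbb T|$ possible centres. We obtain
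$$\big\langle e^{t\lambda};\ \|g_t-g\|_\infty\le\delta\big\rangle\le\exp\Big\{-ta\Big(A+\frac1{1-\gamma}\int_{\{g>2\delta\}}(g-\delta)^{2\gamma}-o(1)\Big)\Big\}.$$
For suitable $A$ and $\delta$, the bracket exceeds $\chi$. So $g_t$ typically avoids a neighbourhood of $g$. By compactness, $\mathcal G$ contains minimisers, and $g_t$ typically lies in any given neighbourhood of the set of these minimisers.

Let $g$ be any minimiser. By the Pólya–Szegő inequality, its symmetric decreasing rearrangement $g^*$ is also a minimiser, and it has the same Dirichlet energy. On the ball $\{g^*>0\}$ it solves
$$\Delta g^*=\frac\gamma{1-\gamma}(g^*)^{2\gamma-1}+\mu g^*$$
for some constant $\mu$. So $g^*$ is analytic and non-constant there, and its critical points in this ball form a null set. Under this condition, the theorem of Brothers and Ziemer [BZ88] states that equality of the energies forces $g$ to be a translate of $g^*$. Hence $\{g>0\}$ is a ball $D$. For $\gamma=0$, its radius $R$ minimises $\mu_dR^{-2}+\omega_dR^d$, which gives the value stated after Theorem 1.3.

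Finally, suppose that $\|g_t-g\|_\infty\le\delta$ for a minimiser $g$, with $\delta$ small in terms of $g$ and $\varepsilon$. Then $\psi^2\ge c\tau$ on $\alpha D^{-\varepsilon}$, and $\psi^2\le\delta^2\tau$ outside $\alpha D$. Lemma 5.1, applied with $\varepsilon/(10\sqrt d)$, gives $\psi\le t^{-n}$ outside $\alpha D^{+\varepsilon}$. Finitely many such neighbourhoods cover the minimisers in $\mathcal G$. This proves (iv), and with it Proposition 2.2. ∎
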